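\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title{{\Large On spherical means for well-distributed sets: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iosevich and Rudnev on spherical means of measures obtained by
thickening a well-distributed set. The main estimate follows from Plancherel's theorem and the fundamental
theorem of calculus along rays, as in Gallagher's proof of the large sieve. The accompanying bound by a sum
over tubes follows from a Taylor expansion and Parseval's identity. No endpoint is lost, and the main
estimate holds with the sphere replaced by the boundary of any convex body.
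\end{abstract}

\section{Introduction}

The distance problems of Erd\H{o}s (\cite{Er}) and Falconer (\cite{Fa}) ask how small the set of distances
of a large subset of $\R^d$, $d\geq2$, can be. Mattila (\cite{Ma}) related the continuous problem to the
decay of $L^2$ averages of Fourier transforms over spheres. Iosevich and Rudnev (\cite{IR}) estimated these
averages for thickened well-distributed sets. Their bound reaches the endpoint of Wolff's planar estimate
(\cite{Wo}), and in higher dimensions it is stronger than the general estimate of Erdo\u{g}an (\cite{Erg}).

Du and Zhang (\cite{DZ}) later obtained the same decay exponent for all Frostman measures of dimension
greater than $d/2$. Their argument rests on decoupling, multilinear Kakeya estimates and induction on
scales. It loses an arbitrarily small power of the radius, so it does not recover the theorem of \cite{IR}.
A proof of Falconer's conjecture itself has recently been announced (\cite{OAI}). None of these results is
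used below.

The purpose of this note is to prove the main theorem of \cite{IR} from first principles. The original proof
dualizes the problem, cuts the sphere into caps, and applies the uncertainty principle on a tiling by
rectangles dual to each cap. This is done for two different partitions, and large radii are treated
separately. Our proof of the main estimate needs none of this. The thickening factors out of the Fourier
transform and leaves an exponential sum with separated frequencies. The mean square of that sum on a unit
ball is controlled by orthogonality, and passing from a shell of unit thickness to the sphere costs one
derivative. Tubes appear only in the second half of the theorem, whose statement is about them.

The tools are classical. The passage from the shell to the sphere is Gallagher's device (\cite{Ga}, see also
\cite{Mo}), applied in the radial variable; the resulting inequality is a discrete relative of the trace
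inequality of Agmon and H\"ormander (\cite{AH}). Lemma \ref{orth} is the easy half of Ingham's inequality
(\cite{In}), in several variables. Removing a bounded perturbation of a phase by Taylor expansion is a
standard step in nonharmonic Fourier analysis, see Duffin and Schaeffer (\cite{DS}). The sum over tubes, and
the idea of bounding it by counting the points in each tube, are due to Iosevich and Rudnev.

\subsubsection*{Well-distributed sets and statement of the result}

A set $A\subset\R^d$ is \emph{well-distributed} if its points are at least $c_{\cal A}$ apart and it meets
every cube of side $C_{\cal A}$. For large $q$ put $A_q=A\cap B(0,q)$ and $N=|A_q|$, so that $N\approx q^d$.
Fix a smooth radial function $\phi\geq0$ supported in the unit ball, with $\int\phi=1$. For $p\in(1,2]$ and
$s=d/p$, define a probability measure by
\begin{equation}\label{measure}
d\mu_s=\rho(x)\,dx,\qquad \rho(x)=\frac1N\sum_{a\in A_q}q^{pd}\,\phi\big(q^p(x-a/q)\big).
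\end{equation}
It is a sum of $N$ bumps of radius $q^{-p}$ and mass $1/N$, and is supported in $B(0,3/2)$.

We write $e(u)=e^{2\pi iu}$, $\widehat\mu(\xi)=\int e(-x\cdot\xi)\,d\mu(x)$, and
\[
\sigma_\mu(t)=\int_{S^{d-1}}|\widehat\mu(t\omega)|^2\,d\omega .
\]
Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $d,p,\phi,c_{\cal A},C_{\cal A}$ and
on the exponents $n,m$ below, but never on $q$ or $t$. The notation $\mu\in{\cal M}_s$ means that
\begin{equation}\label{class}
\mu(B(x,r))\lesssim r^s\ \mbox{ for all }x\mbox{ and }r>0,\qquad
\iint\frac{d\mu(x)\,d\mu(y)}{\|x-y\|^{s}}\lesssim1 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{IR}}]\label{main}
Let $A$ be well-distributed, $p\in(1,2]$ and $s=d/p$. Then $\mu_s\in{\cal M}_s$. Moreover, there is a
function $\eta$, independent of $q$ and satisfying $\eta(\tau)\leq C_n(1+\tau)^{-n}$ for every $n$, such that
\begin{equation}\label{upper}
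\sigma_{\mu_s}(t)\lesssim\Big(\frac1q+\frac1t\Big)^{d-1}\eta\Big(\frac t{q^p}\Big),\qquad t>0 .
\end{equation}
For $s=d/2$ and $t\geq1$, the sum over tubes $\Sigma_{d/2}(t)$ defined in (\ref{Sigma}) satisfies
\begin{align}
\sigma_{\mu_{d/2}}(t)&\lesssim t^{1-d}\,\Sigma_{d/2}(t),\label{tubes}\\
\Sigma_{d/2}(t)&\lesssim t^{\frac{d-1}2}\,\eta\Big(\frac t{q^2}\Big).\label{coarse}
\end{align}
\end{theorem}

\begin{remark}
For $t\gtrsim q$, (\ref{upper}) is the bound $q^{1-d}\eta(t/q^p)$ stated in \cite{IR}. That range is assumed
in the proof given there. Some such restriction is necessary, because $\sigma_{\mu_s}(1/16)\approx1$ for all
$q$. The term $1/t$ makes (\ref{upper}) valid at every radius.
\end{remark}

\section{Proof of the theorem}

We write $\mu$ for $\mu_s$, and begin with its dimension.

\begin{lemma}\label{dim}
The measure $\mu$ satisfies (\ref{class}).
\end{lemma}

\begin{proof}
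A ball of radius $r$ meets $O(1+(qr)^d)$ bumps, and each gives it mass $O(q^{-d}\min\{1,(q^pr)^d\})$. Since
$q^{d}=q^{ps}$, it follows that
\[
r^{-s}\mu(B(x,r))\lesssim r^{d-s}+\min\{(q^pr)^{-s},(q^pr)^{d-s}\}.
\]
On $0<r\leq1$ the right side is at most $2$, and its integral against $dr/r$ is $O(1)$, as $0<s<d$. For
$r\geq1$ the left side is at most $r^{-s}$. Both claims follow, the second because
$\int\|x-y\|^{-s}d\mu(y)=s\int_0^\infty r^{-s}\mu(B(x,r))\,dr/r$.
\end{proof}

\begin{lemma}\label{orth}
For any complex numbers $b_a$ and any unit ball $B\subset\R^d$,
\[
\int_B\Big|\sum_{a\in A_q}b_a\,e(-a\cdot\xi)\Big|^2d\xi\lesssim\sum_{a\in A_q}|b_a|^2 .
\]
\end{lemma}

\begin{proof}
Changing the arguments of the $b_a$, we may center $B$ at the origin. Let $\chi$ be the indicator of the
open ball about $0$ of radius $\min\{c_{\cal A}/2,1/8\}$. Then $\widehat\chi\geq\frac12\int\chi$ on $B$, and
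the translates $\chi(\cdot-a)$ live on disjoint balls. By Plancherel's theorem the left side is at most a
constant times
\[
\int_{\R^d}\Big|\widehat\chi(\xi)\sum_ab_a\,e(-a\cdot\xi)\Big|^2d\xi
=\Big\|\sum_ab_a\,\chi(\cdot-a)\Big\|_2^2=\|\chi\|_2^2\sum_a|b_a|^2 .\qedhere
\]
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}

The three steps prove (\ref{upper}), (\ref{tubes}) and (\ref{coarse}), in this order.

\medskip\noindent
{\sf Step 1.} Put $\lambda=t/q$ and $F(\xi)=\sum_{a\in A_q}e(-a\cdot\xi)$. By (\ref{measure}),
\begin{equation}\label{factor}
\widehat\mu(t\omega)=N^{-1}\,\widehat\phi(t\omega/q^p)\,F(\lambda\omega).
\end{equation}
Any $C^1$ function $g$ satisfies $g(\lambda)\leq\int_\lambda^{\lambda+1}(g+|g'|)\,dr$. Take
$g(r)=|F(r\omega)|^2$, for which $|g'|\leq2|F|\,\|\nabla F\|\leq q|F|^2+q^{-1}\|\nabla F\|^2$. Integrating in
$\omega$ and using $\lambda^{d-1}\leq r^{d-1}$, we get
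\begin{equation}\label{shell}
\lambda^{d-1}\int_{S^{d-1}}|F(\lambda\omega)|^2d\omega
\leq\int_{\lambda\leq\|\xi\|\leq\lambda+1}\big(2q|F|^2+q^{-1}\|\nabla F\|^2\big)\,d\xi .
\end{equation}
The coefficients of $F$ equal $1$ and those of its partial derivatives are $O(q)$. By Lemma \ref{orth}, each
unit ball therefore contributes $O(qN)$ to the right side. The shell is covered by $O((1+\lambda)^{d-1})$
unit balls, so
\[
\sigma_\mu(t)\lesssim\frac qN\Big(1+\frac1\lambda\Big)^{d-1}\big|\widehat\phi(t/q^p)\big|^2
\approx\Big(\frac1q+\frac1t\Big)^{d-1}\big|\widehat\phi(t/q^p)\big|^2 ,
\]
where the radial function $\widehat\phi$ is written as a function of the radius. It decays rapidly, and
(\ref{upper}) is proved.

\medskip\noindent
{\sf Step 2.} Let $p=2$, $t\geq1$ and $\delta=t^{-1/2}$. Let $P$ be any maximal $\delta/2$-separated subset of
$S^{d-1}$. For each $v\in P$, fix orthonormal coordinates $x=(x_1,x')$ in which $v=(1,0)$. For
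$j\in\Z^{d-1}$ set
\[
u=(x_1/4,\ x'/\delta-j),\qquad R_{v,j}=\big\{x:\ u\in[-\tfrac12,\tfrac12)^d\big\}.
\]
For fixed $v$, these $4\times\delta\times\dots\times\delta$ tubes tile a slab containing the support of $\mu$.
With $\alpha$ running over all multi-indices, define
\begin{equation}\label{Sigma}
m^\alpha_{v,j}=\int_{R_{v,j}}u^\alpha\,e(-tx_1)\,d\mu(x),\qquad
\Sigma_{d/2}(t)=\sum_{v\in P}\delta^{1-d}\sum_j\max_\alpha|m^\alpha_{v,j}|^2 .
\end{equation}
The maximum exists since $|u^\alpha|\leq2^{-|\alpha|}$. This is the sum of \cite{IR} with an explicit choice
of weights, see Remark \ref{weights}.

The caps $\Gamma_v=\{\omega\in S^{d-1}:\|\omega-v\|\leq\delta/2\}$ cover the sphere. On $\Gamma_v$ we have
$0\leq1-\omega_1\leq\delta^2/8$. Hence all entries of
\[
z=\omega'/\delta,\qquad k=\big(4t(\omega_1-1),\,z\big)
\]
lie in $[-\frac12,\frac12]$, and $d\omega=\omega_1^{-1}\delta^{d-1}dz\leq2\delta^{d-1}dz$. For $x\in R_{v,j}$
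we have the identity $t\omega\cdot x=tx_1+j\cdot z+k\cdot u$. Expanding $e(-k\cdot u)$ in its Taylor series gives
\[
\widehat\mu(t\omega)=\sum_\alpha\frac{(-2\pi ik)^\alpha}{\alpha!}\sum_jm^\alpha_{v,j}\,e(-j\cdot z).
\]
The factor in front of the inner sum is at most $\pi^{|\alpha|}/\alpha!$ in modulus, and these numbers add up
to $e^{\pi d}$. The triangle inequality in $L^2(\Gamma_v)$ and Parseval's identity on
$[-\frac12,\frac12]^{d-1}$ now yield
\[
\int_{\Gamma_v}|\widehat\mu(t\omega)|^2d\omega\leq2e^{2\pi d}\,\delta^{d-1}\sum_j\max_\alpha|m^\alpha_{v,j}|^2 .
\]
Summing over $v$ proves (\ref{tubes}), because $\delta^{2(d-1)}=t^{1-d}$.

\medskip\noindent
{\sf Step 3.} If the bump at $a/q$ meets $R_{v,j}$, then $a$ lies within distance $1$ of $qR_{v,j}$. By
separation there are $O(q(1+q\delta)^{d-1})$ such $a$. The $l$-th derivatives of a bump have $L^1$ norm
$O(q^{2l-d})$. On the tube, $|\partial_{x_1}^lu^\alpha|\leq\alpha_1^l2^{-\alpha_1}=O_l(1)$ for $l\geq1$, uniformly in
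$\alpha$. Since $\rho$ vanishes near both ends of the tube, $n$ integrations by parts in $x_1$ give
\[
|m^\alpha_{v,j}|\leq(2\pi t)^{-n}\int_{R_{v,j}}|\partial_{x_1}^n(u^\alpha\rho)|\,dx
\lesssim\Big(\frac{q^2}t\Big)^n\delta^{d-1}\Big(1+\frac{\sqrt t}q\Big)^{d-1}.
\]
Given $m$, take $n=0$ if $t\leq q^2$ and $n=m+d$ otherwise. In both cases
$|m^\alpha_{v,j}|\lesssim\delta^{d-1}(1+t/q^2)^{-m}$. There are $O(\delta^{1-d})$ directions $v$, and for
each of them $O(\delta^{1-d})$ tubes meet the support of $\mu$. Therefore
\[
\Sigma_{d/2}(t)\lesssim\delta^{3(1-d)}\delta^{2(d-1)}(1+t/q^2)^{-m}=t^{\frac{d-1}2}(1+t/q^2)^{-m}.
\]
Thus (\ref{upper}) and (\ref{coarse}) both hold with $\eta(\tau)=\inf_mC_m(1+\tau)^{-m}$, for suitable
constants $C_m$. Together with Lemma \ref{dim}, this proves the theorem. \qed

\begin{remark}\label{weights}
In Step 2 of the proof in \cite{IR}, $\Sigma_{d/2}(t)$ is defined, up to constants in the dimensions of the
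caps and tubes, as
\[
\sum_{v}\sum_j\frac1{|R_{v,j}|}\Big|\int_{R_{v,j}}\psi_{v,j}(x)\,e(-tv\cdot x)\,d\mu(x)\Big|^2 .
\]
The weights $\psi_{v,j}$ come from a dual function. They are smooth and bounded, with derivatives $O(1)$
along the tube and $O(\sqrt t)$ across it. The monomial attaining the maximum in (\ref{Sigma}) is such a
weight, so (\ref{Sigma}) has exactly this form and retains the oscillating factor. Step 3 applies unchanged
to any weights whose derivatives of each order along the tube are uniformly bounded. The further comparison
in \cite{IR} with an unweighted sum is not part of the theorem, and we neither use nor claim it.
\end{remark}

\section{Implications for power decay and lattice examples}

For $t\geq1$ we have $t^{1-d}\leq t^{-(d-1)/p}$ and $q^{1-d}(1+t/q^p)^{-(d-1)/p}\leq t^{-(d-1)/p}$. Hence
(\ref{upper}) implies
\[
\sigma_{\mu_s}(t)\lesssim t^{-\frac{d-1}ds},\qquad t\geq1,
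\]
uniformly in $q$. This is the estimate that Iosevich and Rudnev combine with Mattila's criterion to count
the distances determined by $A_q$.

\subsubsection*{The integer lattice}

The power $q^{1-d}$ in (\ref{upper}) is attained at $t=q$ for $A=\Z^d$. Indeed, if $\omega$ is within
$1/(8q)$ of $(1,0,\dots,0)$, then $a\cdot\omega$ is within $1/8$ of an integer for all $a\in A_q$, so
$|F(\omega)|\geq N/2$. These $\omega$ fill a cap of measure $\approx q^{1-d}$, and
$\widehat\phi(q^{1-p})\to1$ as $q\to\infty$. By (\ref{factor}), $\sigma_{\mu_s}(q)\gtrsim q^{1-d}$.

\subsubsection*{Means over convex surfaces}

It is observed in \cite{IR} that the main estimate extends to smooth, well-curved convex surfaces. Step 1
needs neither assumption. Let $K$ be any convex body with $B(0,r_0)\subset K\subset B(0,r_1)$, and let
$d\omega_K$ and $\nu$ be the surface measure and outer normal of $\partial K$. In the coordinates
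$\xi=r\omega$, $\omega\in\partial K$, we have $d\xi=r^{d-1}(\omega\cdot\nu)\,dr\,d\omega_K$, with
$\omega\cdot\nu\geq r_0$ almost everywhere. Also $|\partial_rF(r\omega)|\leq r_1\|\nabla F(r\omega)\|$. So
(\ref{shell}) holds for $\partial K$, up to a constant, with the shell $(\lambda+1)K\setminus\lambda K$. This
shell lies within $r_1$ of $\lambda\partial K$, a dilate of a Lipschitz image of the sphere, and is again
covered by $O((1+\lambda)^{d-1})$ unit balls. Consequently (\ref{upper}) holds for
$\int_{\partial K}|\widehat{\mu_s}(t\omega)|^2d\omega_K$, with the constant and $\eta$ depending also on
$r_0$ and $r_1$.

\end{document}
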